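\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Capacity per Grain of 1-D and 2-D Granular Media with Unknown Grain Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A magnetic grain can hold one bit, but the write and read heads do not know where the grains lie. We ask how much of that bit can be guaranteed when the grain pattern is arbitrary and each grain takes the value of the first cell written in it. On a one-dimensional track the answer is exactly one half of a bit per grain. In two dimensions it is exactly $0.3076\ldots$ bits for grains with a single upper left corner, a class that contains all rectangles. For connected grains of any shape it lies between $0.246$ and $0.254$ bits. The lower bounds hold at every grain density and are attained by one code for all media in the class. The upper bounds hold in the limit of many cells per grain.

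We also treat the two zero-error problems with side information posed by Mazumdar, Barg and Kashyap. With the grains known to the decoder, the optimal code size is given by an exact formula in terms of ordinary binary codes. With the grains known to the encoder, the optimal rate is one bit per grain.
\end{abstract}

\section{Introduction}

A magnetic recording medium is a mosaic of grains. Each grain is magnetized as a whole, so it holds at most one bit. Conventional devices spend many grains on every bit, and the layout of the mosaic then hardly matters. Wood et al.~\cite{Wood} proposed to shrink the bit cells to about the size of a grain. The difficulty is that the heads do not know the mosaic. A grain that covers several cells keeps only one of the bits written on them, and the reader is not told which. The basic question about such a system is how much of the one bit per grain survives.

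This question has been studied for particular grain models. The paper \cite{Wood} treats a track with random grains of one, two or three cells, and Kav\v{c}i\'c et al.~\cite{Kav} bound the capacity of a planar model with four rectangular grain shapes. Mazumdar, Barg and Kashyap \cite{MBK} consider a track with grains of at most two cells, both as a zero-error coding problem and as a finite-state channel. The channel was also studied in \cite{ISW}, and the zero-error bounds were improved in \cite{KZ,GYD,SR}. When grain lengths on a track are independent and geometric, one obtains the POST channel of Permuter, Asnani and Weissman \cite{PAW}, whose capacity is known. We are not aware of an earlier result that covers all grain sizes and shapes at once.

In this paper we keep the write rule of \cite{MBK} and drop its restrictions on the dimension and on the grains. The $n$ cells form either a track or a square array. An array is written row by row from the top, each row from left to right. The \emph{predecessors} of a cell are its left and upper neighbors, where these exist. A \emph{medium} $\phi$ is a partition of the cells into \emph{grains}, and the \emph{root} of a grain is its first cell in the order of writing. When $x\in\{0,1\}^n$ is written, every cell of a grain stores the bit of $x$ at the root. We call this bit the \emph{value} of the grain and denote the stored word by $\phi(x)$. (Letting the last cell decide gives the same model with the order reversed.) We consider three classes of media.
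\begin{itemize}
\item \emph{Class 1:} a track whose grains are intervals.
\item \emph{Class 2:} an array in which every cell other than a root has a predecessor in its own grain. Such a grain has a single upper left corner. Every tiling by rectangles is in this class.
\item \emph{Class 3:} an array whose grains are arbitrary connected sets. Cells are adjacent if they share a side.
\end{itemize}

For example, on a track with grains of lengths $3,1,2,3$, the word $011\,1\,10\,010$ is stored as $000\,1\,11\,000$. The reader can be sure that cells $1$, $4$ and $7$ are roots, and so learns three of the written bits. The root in cell $5$ leaves no trace.

Our main result, stated in Section~\ref{sec:main}, says that every track stores half a bit per grain, that every medium of Class 2 stores $0.3076\ldots$ bits per grain, and that neither constant can be raised. For Class 3 we determine the constant to within three percent; it is about a quarter of a bit. The codes are constructed in Section~\ref{sec:lower}. The decoder uses features of the stored word that only a root can produce, and in Class 3 it is Euler's formula that guarantees enough of them. The converse is proved in Section~\ref{sec:upper}. We first show that a medium drawn at a random scale leaves the writer nothing better than independent input bits. We then exhibit media that hide almost every root that has the value of an older neighboring grain. In Section~\ref{sec:known} we turn to the two scenarios of \cite{MBK} in which one party knows the grains.

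Several of our tools are borrowed. The removal of shared randomness follows the method of Csisz\'ar and Narayan \cite{CN} for arbitrarily varying channels. The polynomial that counts clusters is the matching polynomial of Sykes and Essam \cite{SE}. The martingale argument that selects a scale is used for prediction problems in \cite{Dru,QV}.

All logarithms are to base 2, and $h$ is the binary entropy function. For $\alpha\in[0,1]$, we write $\pi$ for the distribution on $\{0,1\}$ with $\pi(1)=\alpha$.

\section{Capacity of a medium with unknown grains}\label{sec:main}

Fix a grain density $\lambda\in(0,1)$. A medium on $n$ cells is \emph{admissible} if it has at least $\lambda n$ grains and none of them has more than $\sqrt n$ cells. The second condition only excludes giant grains.

A code consists of a list of words and a decoder, both deterministic and chosen without knowledge of the medium. Its error probability on $\phi$ is the fraction of codewords $x$ that are not recovered from $\phi(x)$. Let $C_d(\lambda)$ be the supremum of the rates $R$ for which there are codes with at least $2^{nR}$ words whose error probability tends to zero uniformly over the admissible media of Class $d$. Thus $C_d(\lambda)/\lambda$ is the number of bits per grain that can be guaranteed. The same codes serve any random medium that is admissible with probability tending to one.

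Define
\begin{equation}\label{eq:f}
f_d(\alpha)=\sum_{c\in\{0,1\}}\pi(c)\,(1-\pi(c))^d\log\frac1{\pi(c)}
\end{equation}
and $\kappa_d=\max_\alpha f_d(\alpha)$. This is the information carried by a root that is seen only when its value differs from the values of $d$ other grains. We have $f_1=u\log(1/u)$ with $u=\alpha(1-\alpha)\le1/4$, so $\kappa_1=1/2$. Numerically, $\kappa_2=0.3076\ldots$ (at $\alpha\approx0.19$) and $\kappa_3=0.2531\ldots$ (at $\alpha\approx0.14$).

\begin{theorem}\label{thm:main}
For every $\lambda\in(0,1)$,
\[
C_1(\lambda)\ge\frac\lambda2,\qquad C_2(\lambda)\ge\kappa_2\lambda,\qquad
C_3(\lambda)\ge\frac{63}{256}\,\lambda .
\]
Conversely, for $d=1,2,3$,
\[
\limsup_{\lambda\to0}\;C_d(\lambda)/\lambda\le\kappa_d .
\]
In particular, $C_1(\lambda)/\lambda\to1/2$ and $C_2(\lambda)/\lambda\to\kappa_2$ as $\lambda\to0$, and $0.246<C_3(\lambda)/\lambda<0.254$ for all small $\lambda$.
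\end{theorem}

On a track we can be nearly as precise at every density.

\begin{theorem}\label{thm:track}
For every $\lambda\in(0,1)$,
\[
h\Big(\frac\lambda2\Big)-\frac{h(\lambda)}2\le C_1(\lambda)\le
\log\big(1+\lambda(1-\lambda)^{(1-\lambda)/\lambda}\big).
\]
\end{theorem}

Numerically, these two bounds never differ by more than about $0.011$ bit per cell. The upper one is the capacity of the track with geometric grain lengths \cite{PAW}. It gives $(\log e)/e\approx0.531$ bits per grain as $\lambda\to0$, so by Theorem~\ref{thm:main} the memoryless track is not the worst one.

\emph{Remark:} The converse in Theorem~\ref{thm:main} is proved for random media made of independent blocks. It therefore holds even if both heads know the grain statistics. These media have grains of very unequal sizes, and a more regular medium may well store more. We do not determine the exact constant for Class 3, nor $C_d(\lambda)$ at a fixed $\lambda$. Our results also leave open the two quantities of \cite{MBK} for two-cell grains without side information, the zero-error rate and the capacity of the grains channel.

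\section{Constructions of codes for unknown media}\label{sec:lower}

\subsection{Clusters and Corners}

A \emph{cluster} of a word $y$ is a maximal connected set of cells on which $y$ is constant. A \emph{corner} of $y$ is a cell whose bit differs from the bit at each of its predecessors. The first cell of a cluster is always a corner. Now let $y=\phi(x)$.
\begin{itemize}
\item In all three classes a cluster is a union of grains. Hence \emph{the first cell of every cluster is a root}.
\item In Classes 1 and 2 a cell that is not a root repeats the bit of a predecessor. Hence \emph{every corner is a root}.
\end{itemize}
At these cells the reader knows that $x$ and $y$ agree.

The \emph{adjacency graph} of a medium has the grains as vertices, two of them being joined if they contain adjacent cells. It is a minor of the grid and is therefore planar. A grain $G$ has degree at most $4|G|$.

In this section $X$ has independent entries with distribution $\pi$, where $0<\alpha<1$. The next lemma, proved in Appendix~A, converts a statistical test into a code.

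\begin{lemma}\label{lem:code}
Let $R>0$. Suppose that for each $n$ there is a function $T(x,y)\ge0$ such that
\begin{itemize}
\item[(a)] $\E\,T(X,y)\le1$ for every $y$;
\item[(b)] $T(x,y)=0$ unless $x$ and $y$ agree at the first cell of every cluster of $y$;
\item[(c)] $\Pr[\log T(X,\phi(X))<nR]\to0$, uniformly over the admissible media $\phi$ of Class $d$.
\end{itemize}
Then $C_d(\lambda)\ge R$.
\end{lemma}

To check (c) we use the following observation. Suppose that a function of $X$ changes by at most $A|G|$ when $X$ is altered on a single grain $G$, where $A$ is a constant. On an admissible medium, $\sum_G|G|^2\le n^{3/2}$. By McDiarmid's inequality \cite{McD}, the function is then within $o(n)$ of its mean with probability tending to one, uniformly in the medium. We call such a function \emph{concentrated}.

\subsection{Lower Bound: Tracks}

Take $\alpha=1/2$ and $T(x,y)=\prod_i t_i$, where
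\[
t_i=\begin{cases}
2\cdot\one(x_i=y_i)&\text{if $i$ is a corner of $y$,}\\[2pt]
\dfrac{1-\lambda\one(x_i\ne y_i)}{1-\lambda/2}&\text{otherwise.}
\end{cases}
\]
For fixed $y$ the factors are independent with mean one, so (a) holds, and (b) is clear.

Let $y=\phi(X)$. If $i$ is not a root, then it is not a corner and $X_i$ is independent of $y_i$. Hence $\E\log t_i$ equals
\[
b=\tfrac12\log(1-\lambda)-\log(1-\lambda/2)\le0 .
\]
A root $i>1$ is a corner with probability $1/2$, so there $\E\log t_i$ equals
\[
a=\tfrac12-\tfrac12\log(1-\lambda/2)>0 .
\]
Also $\log t_1=1\ge a$. Therefore $\E\log T/n$ is at least
\begin{align*}
\lambda a+(1-\lambda)b&=\frac\lambda2+\frac{1-\lambda}2\log(1-\lambda)\\
&\qquad-\Big(1-\frac\lambda2\Big)\log\Big(1-\frac\lambda2\Big)\\
&=h(\lambda/2)-h(\lambda)/2 .
\end{align*}
By convexity of $u\log u$, this is at least $\lambda/2$. Altering $X$ on a grain changes only the factors on that grain and on the next cell, so $\log T$ is concentrated. Lemma~\ref{lem:code} gives the lower bounds on $C_1$ in Theorems~\ref{thm:main} and \ref{thm:track}.

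\subsection{Lower Bound: Grains with One Corner}

Choose $\alpha$ to maximize $f_2$ and put
\begin{equation}\label{eq:T}
T(x,y)=\prod_{v}\frac{\one(x_v=y_v)}{\pi(y_v)},
\end{equation}
the product being over the corners $v$ of $y$. Conditions (a) and (b) hold. For $y=\phi(X)$ in Class 2, all the indicators equal one. The predecessors of a root lie in at most two other grains. So the root is a corner with bit $c$ with probability at least $\pi(c)(1-\pi(c))^2$, and $\E\log T\ge\lambda n\kappa_2$. The value of a grain $G$ affects the factors of at most $3|G|$ cells, so $\log T$ is concentrated. Hence $C_2(\lambda)\ge\kappa_2\lambda$.

\subsection{Lower Bound: Grains of Arbitrary Shape}

In Class 3 a corner need not be a root, and we count clusters instead.

\begin{lemma}\label{lem:euler}
On a medium of Class 3 with $s\ge3$ grains, the number $K$ of clusters of ones in $\phi(X)$ satisfies
\[
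\E K\ge s\,\alpha(1-\alpha)(1-2\alpha)-1 .
\]
\end{lemma}
\begin{IEEEproof}
The number $K$ counts the components of the subgraph of the adjacency graph induced by the grains of value 1. Add edges to the adjacency graph until it is a plane triangulation, with $3s-6$ edges and $2s-4$ faces. This cannot increase the number of components.

Let $N_0$, $N_1$ and $N_2$ count the vertices, edges and faces of the triangulation on which all values are 1. Each of the $N_2$ faces is also a face of the induced subgraph. Euler's formula therefore gives $K\ge N_0-N_1+N_2-1$. The values of the grains are independent, so
\[
\E K\ge s\alpha-(3s-6)\alpha^2+(2s-4)\alpha^3-1 .
\]
The lemma follows because $6\alpha^2\ge4\alpha^3$.
\end{IEEEproof}

Take $\alpha=1/8$, and let the product in (\ref{eq:T}) run over the first cells of the clusters of $y$. Then (a) and (b) hold, and $\log T(X,\phi(X))\ge3K$. The value of a grain $G$ changes $K$ by at most $4|G|$, so $K$ is concentrated. Since $3\cdot\frac18\cdot\frac78\cdot\frac68=\frac{63}{256}$, this proves the last lower bound of Theorem~\ref{thm:main}.

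\subsection{Decoding in Polynomial Time}

If the code may be drawn at random, independently of the medium, two of these rates can be reached efficiently.

\begin{proposition}
Let $R<\lambda/2$ in Class 1, or $R<63\lambda/256$ in Class 3. There is a random code with $\lfloor nR\rfloor$ message bits, encoded and decoded in time $O(n^3)$, whose error probability tends to zero uniformly over messages and admissible media.
\end{proposition}
\begin{IEEEproof}
Let $b=1$ in Class 1 and $b=3$ in Class 3. For each cell $v$ draw $b$ independent uniformly random affine functions $L_{v,i}$ of the message $u$ over $\mathbb F_2$, and write $x_v=\prod_iL_{v,i}(u)$. The written bits are independent with $\alpha=2^{-b}$.

On a track, each corner gives the equation $L_{v,1}(u)=y_v$. On an array, the first cell of each cluster of ones gives three equations $L_{v,i}(u)=1$. With probability tending to one there are at least $n(R+\delta)$ equations, for some fixed $\delta>0$. On a track this is because each root after the first is a corner with probability $1/2$, independently; on an array it was shown above.

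For $u'\ne u$, the bits $L_{v,i}(u')$ are independent, uniform, and independent of $y$. Given that many equations, some $u'\ne u$ satisfies them all with probability at most $2^{-n\delta}$. Gaussian elimination then recovers $u$.
\end{IEEEproof}

\section{Upper bounds on the capacity}\label{sec:upper}

A code that works on every admissible medium also works on a random one, and Fano's inequality then bounds its rate. For instance, let each cell of a track be a root independently with probability $\lambda'>\lambda$. This medium is admissible with probability tending to one. It is the POST channel with parameter $1-\lambda'$, whose capacity is $\log(1+\lambda'(1-\lambda')^{(1-\lambda')/\lambda'})$ by \cite{PAW}. Letting $\lambda'\to\lambda$ completes the proof of Theorem~\ref{thm:track}. The converse in Theorem~\ref{thm:main} needs more hostile media.

\subsection{Reduction to Independent Inputs}

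Let $\Phi$ be a random medium on $m$ cells, and let $\xi$ be an independent word whose entries are independent with distribution $\pi$. Put
\[
I^*(\Phi)=\max_{\alpha}I(\xi;\Phi(\xi)).
\]
The capacity of $\Phi$ may exceed $I^*(\Phi)$, since the writer can adapt the input to the sizes and positions of the grains. The next lemma removes this advantage by magnifying $\Phi$ by a random factor. Its proof is in Appendix~B.

\begin{lemma}\label{lem:mag}
Let $\Phi$ be a random medium of Class $d$ on $m$ cells that always has at least $s$ grains. For every sufficiently large $\ell$ there is a random medium $\Psi$ of Class $d$, on a track of length $\ell$ or an $\ell\times\ell$ array, that always has at least $s$ grains and satisfies
\[
I(X;\Psi(X))\le I^*(\Phi)+\log(m+1)+2
\]
for every distribution of the input $X$.
\end{lemma}

\subsection{Hidden Roots}

We bound $I^*$ by giving the reader extra information. Suppose that a random variable $\theta$, independent of $\xi$, determines $\Phi$ together with a labeling of its grains by a fixed set of labels. Let $r_g$ be the root of grain $g$, let $c_g=\xi_{r_g}$ be its value, and let $c=(c_g)$. Note that the $c_g$ are independent with distribution $\pi$, and that $c$ is independent of $\theta$.

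\begin{lemma}\label{lem:hide}
Let $k\ge2$. Let $Z$ be a function of $(\theta,c)$ that determines $c$, the word $\Phi(\xi)$, and disjoint sets of cells $S_g$, each of size $1$ or of size at least $k$. Suppose that, given $Z$, the roots are independent and $r_g$ is uniform on $S_g$. Then
\[
I(\xi;\Phi(\xi))\le\sum_g\Big(\E\Big[\one(|S_g|=1)\log\frac1{\pi(c_g)}\Big]+\frac2k\Big).
\]
\end{lemma}
\begin{IEEEproof}
We may assume $0<\alpha<1$. Given $(\theta,c)$, the word $\xi$ has its original distribution conditioned on $\xi_{r_g}=c_g$ for all $g$. Averaging over the roots gives
\[
\frac{\Pr[\xi=\zeta\mid Z]}{\Pr[\xi=\zeta]}=\prod_g\frac{N_g(\zeta)}{|S_g|\,\pi(c_g)},
\]
where $N_g(\zeta)$ is the number of $v\in S_g$ with $\zeta_v=c_g$. Moreover $\E[N_g(\xi)\mid Z]=1+(|S_g|-1)\pi(c_g)$. By data processing and Jensen's inequality,
\[
I(\xi;\Phi(\xi))\le I(\xi;Z)\le\sum_g\E\log\Big(1+\frac{1-\pi(c_g)}{|S_g|\,\pi(c_g)}\Big).
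\]
If $|S_g|=1$, the logarithm equals $\log(1/\pi(c_g))$. Otherwise it is at most $2(1-\pi(c_g))/(k\pi(c_g))$, and this quantity has mean $2/k$.
\end{IEEEproof}

\subsection{Three Media}

\begin{proposition}\label{prop:media}
Let $d\in\{1,2,3\}$, $k\ge2$ and $s\ge k+2$. There is a random medium $\Phi$ of Class $d$, with at most $(3ks)^2$ cells and at least $s$ grains, such that
\[
I^*(\Phi)\le s\,(\kappa_d+2/k)+6 .
\]
\end{proposition}
\begin{IEEEproof}
Each medium has at most three grains with fixed roots. For these we take $S_g=\{r_g\}$, and each contributes at most $2$ to the bound of Lemma~\ref{lem:hide}. The other grains are labeled $1,\dots,s$. The root of grain $g$ lies in a region that we call stage $g$, and different stages are generated independently.

The variable $Z$ consists of $c$ and, for each stage, some information that depends only on $c$ and the random choices in that stage. Hence the roots are independent given $Z$. We shall arrange that $|S_g|=1$ exactly when $c_g$ differs from the values of each of $d$ specified other grains. By (\ref{eq:f}), grain $g$ then contributes $f_d(\alpha)+2/k$, which proves the proposition.

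\emph{Class 1.} The track consists of one cell, the root of grain $0$, followed by $s$ stages of $k$ cells. The root $r_g$ is uniform in stage $g$. If $c_g\ne c_{g-1}$, we reveal $r_g$. Otherwise the stored word is constant on the stage. We then reveal nothing and let $S_g$ be the whole stage.

\emph{Class 2.} The array has side $(2k+1)s+1$. Its first cell is a grain by itself. The cells below the main diagonal belong to a grain $L$, and those above it to a grain $R$. The rest of the diagonal is cut into $s$ stages of $2k+1$ cells. In stage $g$, in a uniformly random arrangement, $k$ cells join $L$, $k$ cells join $R$, and the remaining cell forms grain $g$. Each cell of a stage has its left neighbor in $L$ and its upper neighbor in $R$, so the medium is in Class 2.

We reveal the stored word, and let $S_g$ be the set of cells of stage $g$ that store $c_g$. By symmetry $r_g$ is uniform on $S_g$. We have $|S_g|=1$ if $c_L=c_R\ne c_g$, and $|S_g|>k$ otherwise.

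\emph{Class 3.} Here a strip wanders down the array between two grains $L$ and $R$, and is cut into pieces. Rows and columns are numbered $0,\dots,2ks$. After row $0$ come $s$ stages of $2k$ rows.

In each stage, give the rows $t$ signs $\sigma_t=\pm1$, arranged uniformly at random with $k$ of each sign. Put $w_0=k^2+1$ and $w_t=w_{t-1}+k\sigma_t$, so that $w_t=w_0$ at the end of every stage. For $t\ge1$ let $U_t$ and $V_t$ be independent and uniform on $\{0,\dots,k-1\}$, and let $U_0=V_0=0$. Define
\[
a_t=w_t+U_t,\qquad b_t=w_t+2k+V_t .
\]
In row $t$, the columns below $a_t$ belong to $L$, the columns from $b_t$ on belong to $R$, and the columns in $[a_t,b_t)$ belong to the strip.

Since $1\le a_t<b_t\le2k^2+3k\le2ks$, the grains $L$ and $R$ contain the first and the last column, and so are connected. The parts of the strip in rows $t-1$ and $t$ both contain column $\min(w_{t-1},w_t)+2k-1$, so any run of consecutive rows of the strip is connected.

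In stage $g$, choose $t_g$ uniformly among the $k$ rows with $\sigma_t=+1$. Cut the strip just above each row $t_g$, and label the pieces $0,1,\dots,s$ from the top. Thus $r_g=(t_g,a_{t_g})$ for $g\ge1$. What we reveal about stage $g$ depends on $c$ as follows.

(i) If $c_g=c_{g-1}$, the stored word does not depend on $t_g$. Reveal the signs and all $U_t,V_t$ of the stage. The root is uniform on the $k$ cells $(t,a_t)$ with $\sigma_t=+1$.

(ii) If $c_g\ne c_{g-1}$ and $c_g=c_L$, the stored word does not depend on $U_{t_g}$. Reveal all other choices in the stage. The root is uniform on the $k$ cells $(t_g,w_{t_g}+u)$, $0\le u<k$.

(iii) If $c_L=c_{g-1}\ne c_g=c_R$, each row $t$ of the stage stores two runs. The second run starts in column $e_t$, where $e_t=b_t$ for $t<t_g$ and $e_t=a_t$ for $t\ge t_g$. Let $\sigma'$ be obtained from $\sigma$ by changing $\sigma_{t_g}$ to $-1$. Let $U'_t=V_t$ for $t<t_g$, and $U'_t=U_t$ for $t\ge t_g$. Then
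\[
e_t=w_0+2k+k\sum_{t'\le t}\sigma'_{t'}+U'_t ,
\]
the sum being over the rows of the stage. Reveal $(\sigma',U')$. The pair $(\sigma',t_g)$ is a uniformly random arrangement with $k+1$ minus signs, one of them marked, and $U'$ is independent of this pair. So the root is uniform on the $k+1$ cells $(t,e_t)$ with $\sigma'_t=-1$.

(iv) In the remaining case, $c_L=c_R=c_{g-1}\ne c_g$. Reveal all choices in the stage, so that $|S_g|=1$.

In every case the revealed information and $c$ determine the stored word in the stage, as Lemma~\ref{lem:hide} requires.
\end{IEEEproof}

\subsection{Proof of the Converse in Theorem~\ref{thm:main}}

Fix $\epsilon>0$. Choose first $k$ and then $s$ so large that the medium of Proposition~\ref{prop:media} satisfies
\[
I^*(\Phi)+\log(m+1)+2\le s(\kappa_d+\epsilon).
\]
Let $D=1$ for a track and $D=2$ for an array. Given $\lambda$, let $\ell$ be the largest integer with $\lambda\ell^D<s$. As $\lambda\to0$ we have $\ell\to\infty$ and $\lambda\ell^D\to s$. In particular Lemma~\ref{lem:mag} applies for all small $\lambda$.

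Pack the $n$ cells with blocks of side $\ell$, and place an independent copy of $\Psi$ on each block. Make each of the $o(n)$ leftover cells a grain. For large $n$ the resulting medium is always admissible. The blocks are independent channels, so for every input the mutual information is at most $(n/\ell^D)\,s(\kappa_d+\epsilon)+o(n)$. By Fano's inequality,
\[
\frac{C_d(\lambda)}\lambda\le\frac{s}{\lambda\ell^D}\,(\kappa_d+\epsilon).
\]
Let $\lambda\to0$ and then $\epsilon\to0$. \hfill$\blacksquare$

\section{Grains known to one of the two heads}\label{sec:known}

We now require zero error, and consider tracks of $n$ cells with at most $t\le n/2$ grains of length two and no longer grains. As in \cite{MBK}, let $M_1(n,t)$ be the largest number of messages when only the decoder knows the medium (Scenario~I). Let $M_2(n,t)$ be the largest number when only the encoder knows it (Scenario~II). For $t=\lfloor\tau n\rfloor$, it is shown in \cite{MBK} that both rates are at most $1-\tau$ and at least $1/2$, and for $\tau\le0.276$ at least $1-(1-\tau)h(\tau/(1-\tau))$.

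\subsection{Scenario I}

Let $A(m,\delta)$ be the largest size of a binary code of length $m$ and minimum Hamming distance at least $\delta$.

\begin{theorem}
For all $n\ge2$ and $t\le n/2$,
\[
M_1(n,t)=2^{\lceil n/2\rceil}A(\lfloor n/2\rfloor,t+1).
\]
\end{theorem}
\begin{IEEEproof}
Call a nonempty set of cells \emph{erasable} if it has at most $t$ elements, omits cell $1$, and contains no two consecutive cells. These are the possible sets of overwritten cells. A code is thus valid if and only if the set on which two codewords differ is never erasable.

In a valid code, the words with given bits in the odd cells differ pairwise in more than $t$ even cells. This gives the upper bound.

For the lower bound, split the last $2\lfloor n/2\rfloor$ cells into consecutive pairs. Let $b(x)$ be the vector of the sums of $x$ over these pairs, modulo 2. Take all $x$ for which $b(x)$ lies in an optimal code of minimum distance $t+1$. Each vector $b$ arises from $2^{\lceil n/2\rceil}$ words. If $x$ and $x'$ differ on an erasable set of size $w$, then $b(x)$ and $b(x')$ are at distance exactly $w$. This is impossible, since $1\le w\le t$.
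\end{IEEEproof}

Scenario~I is therefore equivalent to the classical problem of binary coding theory. By the Gilbert--Varshamov bound its rate is at least $1-\frac12h(2\tau)$ for $\tau\le1/4$. By the Plotkin bound it equals $1/2$ for $\tau\ge1/4$. The construction is of the $(u|u+v)$ type; related reductions to shorter codes are used for grain errors in \cite{GYD,SR}.

\subsection{Scenario II}

An informed encoder loses almost nothing, in any of our classes. The proof is the binning argument for memories with defective cells \cite{KT}.

\begin{proposition}
An encoder that knows the medium can store $\lfloor2^s/(3n)\rfloor$ messages without error on every medium of Class $d$ with at least $s$ grains. In particular,
\[
\lfloor2^{n-t}/(3n)\rfloor\le M_2(n,t)\le2^{n-t},
\]
and the rate in Scenario~II equals $1-\tau$.
\end{proposition}
\begin{IEEEproof}
Let $M=\lfloor2^s/(3n)\rfloor\ge1$, and let the decoder be a uniformly random map from words to $M$ messages. A medium stores unchanged any word that is constant on its grains, and there are at least $2^s$ such words. A medium is determined by the pairs of adjacent cells that share a grain, so there are at most $4^n$ media. The probability that some message cannot be stored on some medium is at most $4^nMe^{-2^s/M}\le8^ne^{-3n}<1$. The upper bound holds because a medium with $n-t$ grains has only $2^{n-t}$ states.
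\end{IEEEproof}

\section*{Appendix A: Proof of Lemma~\ref{lem:code}}

Say that $x$ \emph{explains} $y$ if $T(x,y)\ge2^{nR}$. For an admissible medium $\phi$, put
\[
\rho_\phi(x)=\Pr[x\text{ explains }\phi(X)].
\]
By (a) and Markov's inequality, $\E\rho_\phi(X')\le2^{-nR}$, where $X'$ is an independent copy of $X$.

We first bound $\rho_\phi(x)$ for every $x$. The adjacency graph is planar, so at least $\lambda n/2$ grains have degree at most $11$. All degrees are at most $4\sqrt n$. The closed neighborhood of a grain of degree at most $11$ therefore meets at most $12(4\sqrt n+1)\le60\sqrt n$ closed neighborhoods. Choosing greedily, we find at least $\lambda\sqrt n/120$ grains of degree at most $11$ with disjoint closed neighborhoods.

For each chosen grain, consider the event that its value differs both from the bit of $x$ at its root and from the values of all its neighbors. These events are independent. Each has probability at least $\beta^{12}$, where $\beta=\min(\alpha,1-\alpha)$. If one of them occurs, that grain is a cluster, and by (b) the word $x$ does not explain $\phi(X)$. Hence
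\[
\rho_\phi(x)\le\rho:=(1-\beta^{12})^{\lambda\sqrt n/120}.
\]

Now fix $0<R'<R$ and $\delta>0$. Draw $N=\lceil2^{nR'}\rceil$ independent copies $X_1,\dots,X_N$ of $X$ as codewords. The decoder returns the unique index whose codeword explains the stored word, and fails if there is no such index. Fix $\phi$ and let $n$ be large.

The sum $\Sigma=\sum_l\rho_\phi(X_l)$ has independent terms in $[0,\rho]$ and mean at most $\delta/4$. Since $e^u\le1+2u$ on $[0,1]$, we get $\E e^{\Sigma/\rho}\le e^{\delta/(2\rho)}$, and so
\[
\Pr[\Sigma>\delta]\le e^{-\delta/(2\rho)} .
\]

Let $B_i$ be the indicator of the following event: $\sum_{l<i}\rho_\phi(X_l)\le\delta$, and $\phi(X_i)$ is either not explained by $X_i$ or explained by some $X_l$ with $l<i$. By (c) and the union bound,
\[
\Pr[B_i=1\mid X_1,\dots,X_{i-1}]\le2\delta .
\]
Hence $\E\exp(\sum_iB_i)\le e^{4\delta N}$, and $\Pr[\sum_iB_i>5\delta N]\le e^{-\delta N}$. The same holds for the indicators $B_i'$ defined with $l>i$ in place of $l<i$.

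If $\Sigma\le\delta$, every wrongly decoded index $i$ has $B_i=1$ or $B_i'=1$. The error probability on $\phi$ is thus at most $10\delta$, except on a set of codes of probability
\[
e^{-\delta/(2\rho)}+2e^{-\delta N}=o(4^{-n}).
\]
There are at most $4^n$ media, so some code has error probability at most $10\delta$ on all admissible ones. Since $\delta$ and $R'$ were arbitrary, the lemma follows. \hfill$\blacksquare$

\section*{Appendix B: Proof of Lemma~\ref{lem:mag}}

Call the $m$ cells of $\Phi$ \emph{coarse cells}. We choose a random cell $p_u$ of the large track or array for each coarse cell $u$, and grow a tile from $p_u$. The tiles are then merged as $\Phi$ prescribes.

\subsection*{B.1. Sampling at a Random Scale}

Let $D\in\{1,2\}$ be the dimension, let $\Lambda=m^D$, and let $J=(m\Lambda)^2$. Assume $\ell\ge m^J$. Fix a box of side $m^J$ in the large track or array, and call it the box of level $0$. Divide each box of level $j<J$ into $\Lambda$ equal \emph{children} of level $j+1$, with $m$ along each side.

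To each coarse cell $u$ we assign a child $B_u$ of every such box $B$. On a track, the $u$th coarse cell gets the $u$th child. On an array, write $m=M^2$ and number from zero. The coarse cell $(a,b)$ gets the child in row $aM+b$ and column $bM+a$.

Choose $j$ uniformly in $\{0,\dots,J-1\}$ and a uniformly random box $B$ of level $j$. Then choose cells $p_u\in B_u$ independently and uniformly. Let $\omega$ denote all these choices, which are independent of $\Phi$ and of the input.

Fix an input $x$, and let $\alpha(B)$ be its fraction of ones on $B$. Along the nested boxes containing a uniformly random cell, these fractions form a martingale with values in $[0,1]$. The expected squares of its $J$ increments therefore sum to at most $1/4$. Hence the average of $(\alpha(B')-\alpha(B))^2$ over the children $B'$ of our random box has mean at most $1/(4J)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:scale}
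\E\sum_u|\alpha(B_u)-\alpha(B)|\le\frac{\Lambda}{2\sqrt J}=\frac1{2m}.
\end{equation}
Put $\zeta=(x_{p_u})_u$. Given $B$, the sum in (\ref{eq:scale}) bounds the total variation distance between $\zeta$ and a word of independent bits with parameter $\alpha(B)$.

\subsection*{B.2. The Tiles}

We construct disjoint tiles $T_u$, depending only on $\omega$, with three properties.
\begin{itemize}
\item[(T1)] The cells $p_u$ are written in the same order as the coarse cells $u$.
\item[(T2)] $p_u\in T_u$, and every other cell of $T_u$ has a predecessor in $T_u$.
\item[(T3)] If $u'$ is a predecessor of $u$, then $p_u$ has a predecessor in $T_{u'}$.
\end{itemize}
On a track, let $T_u$ run from $p_u$ to the cell before $p_{u+1}$, or to the end of the track for the last $u$.

On an array, write $p_{a,b}=(i_{a,b},j_{a,b})$. The rows $i_{a,b}$ increase strictly in the lexicographic order of $(a,b)$, which gives (T1). The columns $j_{a,b}$ increase strictly in the lexicographic order of $(b,a)$. Consider the rectangles
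\[
Q_{a,b}=[i_{a,b},\,i_{a+1,b})\times[j_{a,b},\,j_{a,b+1}),
\]
where a rectangle extends to the edge of the array if the index $a+1$ or $b+1$ is out of range.

Suppose that $Q_{a,b}$ meets $Q_{a',b'}$, with $(a',b')$ later than $(a,b)$. Comparing rows, either $a'=a$ and $b'>b$, or $a'=a+1$ and $b'<b$. Comparing columns excludes the first case and forces $b'=b-1$ in the second. So the sets
\[
T_{a,b}=Q_{a,b}\setminus Q_{a+1,b-1}
\]
are disjoint; here a rectangle with an index out of range is empty. The part removed from $Q_{a,b}$ is a block at its lower left corner that avoids its top row. This gives (T2).

For $b\ge1$, the left neighbor of $p_{a,b}$ lies in $Q_{a,b-1}$ and above $Q_{a+1,b-2}$. For $a\ge1$, its upper neighbor lies in $Q_{a-1,b}$ and to the right of $Q_{a,b-1}$. This gives (T3).

In both dimensions, if the very first cell is still uncovered, let it start one extra tile. Go through the other uncovered cells in the order of writing, and add each to the tile of its left neighbor, or of its upper neighbor if it has no left one. This preserves (T1)--(T3).

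For each grain $G$ of $\Phi$, let $\bigcup_{u\in G}T_u$ be a grain of $\Psi$. Let the extra tile, if present, be one more grain. By (T1) and (T2), the root of the union is $p_u$, where $u$ is the root of $G$. By (T2) and (T3), $\Psi$ belongs to the same class as $\Phi$. The stored word $\Psi(x)$ is determined by $\omega$, the first bit of $x$, and $\Phi(\zeta)$.

\subsection*{B.3. The Mutual Information}

For a fixed coarse word $\zeta$, let $W_\zeta$ be the distribution of $\Phi(\zeta)$, and let $|\zeta|$ be the number of ones in $\zeta$. Define
\[
\Pi(\zeta)=\frac1{(m+1)\binom m{|\zeta|}},\qquad W=\sum_\zeta\Pi(\zeta)W_\zeta ,
\]
and let $\Delta(\zeta)$ be the relative entropy of $W_\zeta$ with respect to $W$. Since $W\ge\Pi(\zeta)W_\zeta$ and $\Pi(\zeta)\ge4^{-m}$, we have $0\le\Delta\le2m$.

Let $\xi$ have independent entries with any parameter $\alpha$. Then $\Pr[\xi=\zeta]\le(m+1)\Pi(\zeta)$ for all $\zeta$, so the distribution of $\Phi(\xi)$ is at most $(m+1)W$. The mean of $\Delta(\xi)$ equals $I(\xi;\Phi(\xi))$ plus the relative entropy of that distribution with respect to $W$. Hence
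\[
\E\Delta(\xi)\le I^*(\Phi)+\log(m+1).
\]
Combining this with (\ref{eq:scale}), we find that for every fixed $x$ the sampled word $\zeta$ satisfies
\[
\E\Delta(\zeta)\le I^*(\Phi)+\log(m+1)+1 .
\]

Finally, let $X$ have any distribution and put $\zeta=(X_{p_u})_u$. Given $(X,\omega)$, the word $\Phi(\zeta)$ has distribution $W_\zeta$. A mutual information is at most the mean relative entropy with respect to any fixed output distribution. Since $\omega$ is independent of $X$,
\[
I(X;\Psi(X))\le1+I(X;\Phi(\zeta)\mid\omega)\le1+\E\Delta(\zeta),
\]
and the lemma follows. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Wood} R.~Wood, M.~Williams, A.~Kav\v{c}i\'c, and J.~Miles, ``The feasibility of magnetic recording at 10 terabits per square inch on conventional media,'' \emph{IEEE Trans. Magn.}, vol.~45, no.~2, 2009.

\bibitem{Kav} A.~Kav\v{c}i\'c, X.~Huang, B.~Vasi\'c, W.~Ryan, and M.~F.~Erden, ``Channel modeling and capacity bounds for two-dimensional magnetic recording,'' \emph{IEEE Trans. Magn.}, vol.~46, no.~3, 2010.

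\bibitem{MBK} A.~Mazumdar, A.~Barg, and N.~Kashyap, ``Coding for high-density recording on a 1-D granular magnetic medium,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~11, 2011; arXiv:1012.1895.

\bibitem{ISW} A.~R.~Iyengar, P.~H.~Siegel, and J.~K.~Wolf, ``Write channel model for bit-patterned media recording,'' \emph{IEEE Trans. Magn.}, vol.~47, no.~1, 2011; arXiv:1010.4603.

\bibitem{KZ} N.~Kashyap and G.~Z\'emor, ``Upper bounds on the size of grain-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1302.6154.

\bibitem{GYD} R.~Gabrys, E.~Yaakobi, and L.~Dolecek, ``Correcting grain-errors in magnetic media,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015; arXiv:1307.7087.

\bibitem{SR} A.~Sharov and R.~M.~Roth, ``New bounds and constructions for granular media coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{PAW} H.~H.~Permuter, H.~Asnani, and T.~Weissman, ``Capacity of a POST channel with and without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1309.5440.

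\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``The capacity of the arbitrarily varying channel revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~2, 1988.

\bibitem{SE} M.~F.~Sykes and J.~W.~Essam, ``Exact critical percolation probabilities for site and bond problems in two dimensions,'' \emph{J. Math. Phys.}, vol.~5, 1964.

\bibitem{Dru} A.~Drucker, ``High-confidence predictions under adversarial uncertainty,'' arXiv:1101.4446, 2011.

\bibitem{QV} M.~Qiao and G.~Valiant, ``A theory of selective prediction,'' arXiv:1902.04256, 2019.

\bibitem{McD} C.~McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989.

\bibitem{KT} A.~V.~Kuznetsov and B.~S.~Tsybakov, ``Coding in a memory with defective cells,'' \emph{Probl. Peredachi Inf.}, vol.~10, no.~2, 1974.

\end{thebibliography}

\end{document}
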